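\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Unfolding Orthogonal Polyhedra of Any Genus\\ with Linear Refinement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Damian, Demaine, Flatland and O'Rourke proved that linear refinement suffices to unfold orthogonal polyhedra of genus at most $2$. We give a short, self-contained proof in which the genus plays no role. It unfolds every orthogonal polyhedron with $n$ vertices, of any genus, using a $32n\times 32n$ refinement of the grid. The proof is guided by one shortest-path tree, and joins the pieces of the unfolding by exchanging pairs of strands.
\end{abstract}

\section{Introduction}
\label{sec:intro}

To \emph{unfold} a polyhedron is to cut its surface so that it stays in one piece and can be laid flat with no overlap. Even for \emph{orthogonal} polyhedra, whose edges are parallel to the coordinate axes, cutting along edges is not always enough~\cite{BDD98}. The usual remedy is to admit further axis-parallel cuts. The axis-perpendicular planes through the vertices divide the surface into rectangles, called \emph{grid faces}. A $K\times K$ \emph{refinement} divides each grid face into $K\times K$ equal \emph{cells} and permits cuts along all cell edges. It is \emph{linear} if $K=O(n)$, where $n$ is the number of vertices.

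Research on this problem has moved from special shapes to general ones. Constant refinement suffices for classes such as orthostacks~\cite{BDD98} and polycube trees~\cite{DF18}. Damian, Flatland and O'Rourke~\cite{DFO07} unfolded all orthogonal polyhedra of genus $0$ with exponential refinement. This bound was lowered to quadratic by Damian, Demaine and Flatland~\cite{DDF14}, and to linear by Chang and Yen~\cite{CY15}.

For positive genus, special classes are treated in~\cite{LPW14,HCY19}. The only general result we know of is the theorem of Damian, Demaine, Flatland and O'Rourke~\cite{DDFO17} that linear refinement suffices up to genus $2$. Their proof builds on the Chang--Yen algorithm. It finds a usable slicing direction by a genus count, constructs a tree with at most two leaves at which that algorithm fails, and repairs one or two such leaves by separate constructions. Genus $3$ and higher was left open.

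We give a simpler proof of this theorem, which also removes the restriction on the genus (Theorem~\ref{thm:main}). It needs no choice of slicing direction, no genus count and no retracing of paths, and it does not call on a genus-$0$ algorithm or on any lemma from the papers above.

We do borrow ideas. Bands, beams and the spiral that flattens to a staircase come from~\cite{DFO07}. Running pairs of strands to a root, and the pattern that links them there, come from~\cite{CY15}. A graph whose nodes are rims appears in~\cite{DDFO17}. Merging two trails by exchanging their connections is a classical step in the theory of Euler tours, used by Kotzig~\cite{Kot68}, and our wirings resemble curves carried by a train track~\cite{PH92}. What is new is a directed tree that reaches every band from both sides, together with a set of bands in which such exchanges can be made freely.

\subsection{Notation and Definitions}
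\label{sec:defs}

Let $P$ be an orthogonal polyhedron with $n$ vertices whose surface is a connected $2$-manifold. As in~\cite{DDFO17}, faces with outward normals $-x$, $+x$, $-y$, $+y$, $-z$, $+z$ are called \emph{left}, \emph{right}, \emph{forward}, \emph{rearward}, \emph{bottom} and \emph{top}. We follow the convention of~\cite{DFO07} that cut edges may touch in the plane, while interior points may not overlap.

Between two consecutive $y$-perpendicular grid planes, the surface consists of disjoint cycles of left, right, top and bottom grid faces. Call these \emph{rings}. Each ring has two boundary cycles, its \emph{front rim} (with smaller $y$) and its \emph{back rim}. Whenever the whole back rim of one ring is the front rim of another, merge the two. The resulting cylinders are the \emph{bands}. If $r$ is a rim of a band, then $\bar r$ denotes the other rim of that band.

\begin{lemma}
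\label{lem:count}
There are at most $n$ bands.
\end{lemma}
\begin{proof}
Front rims are pairwise disjoint, so it is enough to find a vertex on the front rim of each band. Suppose that the front rim $r$ of a ring contains no vertex. Then each corner of $r$ is interior to a $y$-parallel edge of $P$. No edge of $P$ runs along $r$: it could not reach a corner, so it would end at a vertex on $r$. The surface therefore continues straight across all of $r$. So $r$ is the back rim of another ring, and is not the front rim of a band.
\end{proof}

Between two consecutive $x$-perpendicular grid planes, the surface likewise consists of cycles of forward, rearward, top and bottom grid faces. Call these \emph{belts}. A belt crosses bands from rim to rim along its top and bottom faces. The part of a belt between two consecutive crossings is a \emph{beam}. It is a vertical strip with each of its two ends on a rim, possibly the same rim. A beam has height zero when the two crossings abut.

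Now take the $K\times K$ refinement. Each band becomes a cylindrical array of cells, with at least $K$ \emph{rows} that go around it and at least $4K$ \emph{columns} that go from rim to rim. The two ends of a column are \emph{positions} on the two rims. Each beam splits into $K$ \emph{lanes}, one cell wide, and each lane joins two positions. (Where two bands abut, their positions are regarded as distinct and are joined by lanes of height zero.)

\section{Overview of Spiral Unfolding}
\label{sec:spiral}

The algorithms of~\cite{DFO07,DDF14,CY15,DDFO17} look for a path that winds around every band and flattens to a staircase. The rest of the surface is then attached above and below the staircase. In this section we reduce the existence of such a path to a combinatorial problem, which is solved in Section~\ref{sec:any}.

A \emph{wiring} consists of
\begin{itemize}
\item a set of lanes, and two \emph{loose} positions that are not ends of these lanes; the loose positions and the ends of the lanes are called \emph{occupied};
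\item for each band, a bijection between the occupied positions on its two rims that preserves their cyclic order around the band; the matched pairs are called \emph{strands}.
\end{itemize}
Lanes and strands form a graph on the occupied positions. The two loose positions have degree $1$ and all others have degree $2$, so this graph is one path together with some cycles. We want a wiring with no cycles.

\subsection{Unfolding a Band}

Imagine a traveler who stands on the outer side of a band and faces the rim he is heading for. A path of cells from one rim to the other is a \emph{spiral} if he can follow it by stepping only forward and to his right. The reverse of a spiral is also a spiral, since turning around reverses both of these directions.

\begin{lemma}
\label{lem:band}
If a band has $m$ strands, where $1\le m\le K/4$, then they can be drawn as disjoint spirals that together meet every column.
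\end{lemma}
\begin{proof}
Let the band have $W$ columns and $H$ rows, so that $W,H\ge 4m$. View it from outside with one rim at the bottom. Number the columns from left to right by integers, read modulo $W$. Since the strands preserve cyclic order, they lift to pairs $(p_j,q_j)$, $j\in\mathbb Z$, of a bottom and a top position, where both sequences are strictly increasing, $p_{j+m}=p_j+W$ and $q_{j+m}=q_j+W$. By adding one multiple of $W$ to all the $q_j$, we may assume that $W\le q_1-p_1<2W$. Then $p_j<q_j<p_j+3W$ for all $j$. Put
\[
x_j(t)=\min\{q_j,\;p_{j+t}-t\},\qquad t=0,1,\dots,H.
\]
Because the sequences $p$ and $q$ are strictly increasing,
\[
x_j(t)\le x_j(t+1)<x_{j+1}(t).
\]
Also $x_j(0)=p_j$, and $x_j(H)=q_j$ because $p_{j+H}-H\ge p_{j+4m}-4m\ge p_j+3W$. For $0\le t<H$, let strand $j$ occupy columns $x_j(t)$ through $x_j(t+1)$ of row $t+1$. This gives disjoint spirals with the required ends. The drawing has period $W$, so it defines a drawing on the band. Strand $1$ meets every column, since $q_1-p_1\ge W$.
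\end{proof}

\subsection{Completing the Unfolding}

\begin{lemma}
\label{lem:unfold}
Suppose that a wiring is a single path, and that every band has at least one and at most $K/4$ strands. Then $P$ unfolds to a simple orthogonal polygon by cuts along cell edges.
\end{lemma}
\begin{proof}
Draw the strands as in Lemma~\ref{lem:band}. Together with the lanes they form a path $\xi$ of distinct cells. The traveler leaves each band facing along a lane, walks forward along that lane, and enters the next band facing across it. So he follows all of $\xi$ by forward steps and right steps, without ever turning.

Partition the cells of the surface into \emph{threads}: each belt splits into $K$ cyclic threads, one cell wide, and each column of a band on a left or right face is a thread. Every thread contains a column of a band, and so meets $\xi$. Forward steps stay within a thread. Deleting the right steps therefore breaks $\xi$ into disjoint \emph{runs} $\xi_1,\dots,\xi_h$, each an interval of a thread.

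Cut the threads into intervals $R_1,\dots,R_h$ with $\xi_i\subseteq R_i$, by giving each gap in a thread to an adjacent run. Cut all remaining edges between threads, except for those crossed by the right steps of $\xi$. Each $R_i$ flattens to a rectangle. Lay it in the plane with its outer side up and the traveler facing north. Then $R_{i+1}$ is attached along one cell edge to the east side of $R_i$. So the rectangles occupy consecutive north--south strips of the plane and do not overlap. Consecutive rectangles share a segment of positive length, so their union is a simple orthogonal polygon.
\end{proof}

\section{Unfolding Polyhedra of Any Genus}
\label{sec:any}

In the Chang--Yen algorithm, two strands run from the root to each leaf of a tree of bands, where they are joined across a face that closes off the leaf. In positive genus such a face may be missing. We instead let pairs of strands meet head-on inside certain selected bands. If a band has just two occupied positions on each rim, then \emph{both} bijections between them preserve cyclic order, and this freedom will eliminate all cycles. We first construct the tree and select the bands, and then describe the wiring.

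\subsection{The Rim Tree $T$}
\label{sec:tree}

The intersection of $P$ with the frontmost grid plane is a union of forward grid faces. Among the leftmost of these faces, take a maximal vertical stack. This is a beam, which we call the \emph{root beam}. Its whole left side borders left faces. Both of its ends are therefore on the front rim of one band, the \emph{root band}, and the part of this rim along the left side contains no end of a beam. Let $\rho$ be the back rim of the root band.

Define a directed graph $G$ whose nodes are the rims of the bands. It has an arc $r\to s$ whenever some beam joins $r$ to $\bar s$. Such an arc describes leaving a band through $r$, following the beam, and crossing the next band to $s$. Note that
\begin{equation}
\label{eq:reverse}
r\to s \quad\text{if and only if}\quad \bar s\to\bar r .
\end{equation}

\begin{lemma}
\label{lem:reach}
Every rim is reachable from $\rho$ in $G$.
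\end{lemma}
\begin{proof}
Go around a belt and record the rim through which each crossing ends. This gives a closed walk in $G$. Going around the other way gives a closed walk through the opposite rims. Call a band \emph{good} if both of its rims are reachable from $\rho$. The belt containing the root beam crosses the root band in both directions, so the root band is good. If a belt crosses a good band, then each of its two closed walks contains a reachable rim, so every band that it crosses is good.

Let $U$ be the set of grid faces that lie in a good band or in a belt crossing a good band. By the above, $U$ contains every band and every belt with which it shares a grid face. Grid faces that share an $x$-parallel edge lie in one belt, and those that share a $y$-parallel edge lie in one band. So $U$ is closed under crossing such edges. The remaining, vertical, grid edges form disjoint line segments. These do not disconnect the surface, since a path can detour around the end of each one. Hence $U$ contains all grid faces, and all bands are good.
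\end{proof}

Give the bands distinct powers of $5$ as weights $w(b)$; this is only a device for breaking ties. Each rim has the weight of its band, and the weight of a walk in $G$ is the sum of the weights of its nodes. Let $d(r)$ be the least weight of a walk from $\rho$ to $r$, and let $T$ be a shortest-path tree rooted at $\rho$. By Lemma~\ref{lem:reach}, $T$ contains every rim. For a band $b$ with rims $r$ and $\bar r$, let $C(b)$ be the set of bands that have a rim on the path in $T$ from $\rho$ to $r$ or from $\rho$ to $\bar r$. In particular $b\in C(b)$.

\begin{lemma}
\label{lem:select}
There is a set $B$ of bands such that
\begin{enumerate}
\item[(a)] every band belongs to $C(b)$ for some $b\in B$;
\item[(b)] $b\notin C(b')$ for all distinct $b,b'\in B$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a band $b$ with rims $r$ and $\bar r$, put $\lambda(b)=d(r)+d(\bar r)-w(b)$. Each of the two tree paths visits a band at most twice, so $\lambda(b)=\sum_{c\in C(b)}m_c\,w(c)$ with $1\le m_c\le 4$. Thus the base-$5$ digits of $\lambda(b)$ determine $C(b)$.

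We claim that $c\in C(b)$ implies $\lambda(c)\le\lambda(b)$. Say that the rim $s$ of $c$ lies on the tree path to $r$. The part of this path from $s$ to $r$ has weight $d(r)-d(s)+w(c)$. By~\eqref{eq:reverse}, it reverses to a walk of the same weight from $\bar r$ to $\bar s$. Appending that walk to the tree path to $\bar r$ gives
\[
d(\bar s)\le d(\bar r)+d(r)-d(s)+w(c)-w(b),
\]
which is the claim.

Now start with $B$ empty. While (a) fails, add to $B$ a band of largest $\lambda$ among those violating (a). Suppose that $b$ was added before $b'$. Then $b'\notin C(b)$ and $\lambda(b')\le\lambda(b)$. If $b\in C(b')$, the claim would give $\lambda(b)=\lambda(b')$, and hence $b'\in C(b')=C(b)$, a contradiction. So (b) holds.
\end{proof}

\subsection{The Unfolding Algorithm}
\label{sec:alg}

From now on $K=32n$. Call the bands in $B$ \emph{selected}, and their rims \emph{terminals}. By Lemma~\ref{lem:select}(b), one terminal can be an ancestor of another in $T$ only if they are the two rims of the same band. In that case give each of the two \emph{load} $1$. Give every other terminal load $2$. Let $N(r)$ be the total load in the subtree of $T$ rooted at $r$.

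Call a terminal \emph{first} if no other terminal is its ancestor. Every selected band has one or two first terminals, and $N(r)=2$ for every first terminal $r$. If $k$ is the number of first terminals, then Lemma~\ref{lem:count} gives
\begin{equation}
\label{eq:load}
N(r)\le N(\rho)=2k\le 4n \qquad\text{for every rim } r.
\end{equation}

\subsubsection{Choosing the Lanes}

For each rim $s\ne\rho$, with parent $r$, fix a beam that joins $r$ to $\bar s$, and take $N(s)$ adjacent lanes of it. These form the \emph{cable} of $s$. Their ends form a \emph{departing block} of positions on $r$ and an \emph{arriving block} on $\bar s$. A beam with ends on rims $u$ and $v$ can carry only the cables of $\bar u$ and $\bar v$. By~\eqref{eq:load} there is room to place these side by side.

The root beam has both ends on $\bar\rho$, so it carries no cable. We use it to give $\rho$ an arriving block of $2k$ positions on $\bar\rho$, called \emph{ports}. Number the lanes of the root beam from the left. Port $k$ is any position along the left side of the root beam. Port $k+i$ is the upper end of lane $i$, for $1\le i\le k$, and port $k-i$ is the lower end of lane $i$, for $1\le i<k$. Put lanes $1,\dots,k-1$ in the wiring, and let ports $k$ and $2k$ be the loose positions. The ports occur along the rim in the order $1,\dots,2k$, with no other occupied position among them, and
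\begin{equation}
\label{eq:ports}
\text{ports $j$ and $2k-j$ are joined by a lane, for $1\le j<k$.}
\end{equation}
Each rim $r$ now has one arriving block, of size $N(\bar r)$, and one departing block for each child of $r$. Blocks may be empty.

\subsubsection{Choosing the Strands}

Consider an unselected band with rims $r$ and $\bar r$. The rim $\bar r$ has $N(r)$ arriving and $N(\bar r)$ departing positions, and the rim $r$ has $N(r)$ departing and $N(\bar r)$ arriving positions. List the occupied positions on each rim, going around the band in the same direction and keeping every block unbroken. Start the list for $\bar r$ with its arriving block, and finish the list for $r$ with its arriving block. Match the two lists in order. This preserves cyclic order, and it matches each departing block with consecutive positions of the arriving block on the opposite rim.

Next consider a selected band, and let $r$ be a first terminal of it. The rim $\bar r$ has two arriving positions and no departing ones. If $\bar r$ is also first, the same is true of the rim $r$. Otherwise $\bar r$ is a descendant of $r$, and the rim $r$ has one departing and one arriving position. In both cases each rim has exactly two occupied positions, so both bijections are allowed. Choose the bijections in the selected bands so that the wiring has as few components as possible.

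\begin{lemma}
\label{lem:path}
This wiring is a single path.
\end{lemma}
\begin{proof}
The two strands of a selected band lie in the same component. If not, one of their components would be a cycle, and changing to the other bijection would splice this cycle into the other component, contradicting minimality.

Follow any lane of a cable toward the root of $T$. On crossing an unselected band we pass from a cable into the cable of its parent, or to a port, and adjacent lanes of a cable stay adjacent. So we end either at a port or at a strand of a selected band. Starting from the two arriving positions of a first terminal $r$ (which lie on $\bar r$), we meet no selected band on the way, and so end at two consecutive ports. These two positions belong to the two strands of the band of $r$. It follows that every component contains a port, and that the two ports obtained from $r$ lie in the same component.

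The $k$ first terminals give $k$ disjoint pairs of consecutive ports, which must be $\{1,2\},\{3,4\},\dots,\{2k-1,2k\}$. Write $\sim$ for lying in the same component. Then $2i-1\sim 2i$ for $1\le i\le k$. For $1\le i<k$, this and~\eqref{eq:ports} give
\[
2i\;\sim\;2k-2i\;\sim\;2k-2i-1\;\sim\;2i+1 .
\]
So all ports lie in one component, and the wiring is connected.
\end{proof}

As an example, let $P$ be a box with a $y$-parallel hole through it. The outer band is the root band, the inner band is the only selected band, and there are four ports. One pair of strands crosses the outer band and enters the hole from the back. The other pair crosses the outer band, traverses the rearward face, crosses the outer band again, and enters the hole from the front. One bijection in the hole connects port $1$ to $3$ and port $2$ to $4$, and closes a cycle with the lane from $1$ to $3$. The other yields a single path, which visits the ports in the order $2,3,1,4$.

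\subsection{Level of Refinement}

A selected band has two strands. An unselected band with rims $r$ and $\bar r$ has $N(r)+N(\bar r)$ strands. This number is at least $1$ by Lemma~\ref{lem:select}(a), and at most $8n=K/4$ by~\eqref{eq:load}. Lemmas~\ref{lem:path} and~\ref{lem:unfold} now give our result, which for genus at most $2$ is the main theorem of~\cite{DDFO17}.

\begin{theorem}
\label{thm:main}
Every orthogonal polyhedron with $n$ vertices, of any genus, can be unfolded to a planar, simple orthogonal polygon by cuts along a $32n\times 32n$ refinement of its grid.
\end{theorem}

\section{Conclusion}

The limit of genus $2$ in~\cite{DDFO17} arises because each leaf without a closing face uses up one of the two ends of the spiral path. In the construction above both ends stay at the root, and a selected band needs no closing face, so the number of handles does not matter.

We have not tried to optimize the constant $32$. The linear growth comes from routing every cable through the root band. Whether a sublinear, or even constant, refinement suffices for all orthogonal polyhedra is a question that this method leaves open.

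\begin{thebibliography}{DDFO17}

\bibitem[BDD$^+$98]{BDD98}
T.~Biedl, E.~Demaine, M.~Demaine, A.~Lubiw, M.~Overmars, J.~O'Rourke, S.~Robbins, and S.~Whitesides.
Unfolding some classes of orthogonal polyhedra.
In \emph{Proc.\ 10th Canadian Conference on Computational Geometry}, pages 70--71, 1998.

\bibitem[CY15]{CY15}
Y.-J. Chang and H.-C. Yen.
Unfolding orthogonal polyhedra with linear refinement.
In \emph{Proc.\ 26th International Symposium on Algorithms and Computation}, 2015.

\bibitem[DDF14]{DDF14}
M.~Damian, E.~D. Demaine, and R.~Flatland.
Unfolding orthogonal polyhedra with quadratic refinement: the delta-unfolding algorithm.
\emph{Graphs and Combinatorics}, 30(1):125--140, 2014.

\bibitem[DDFO17]{DDFO17}
M.~Damian, E.~D. Demaine, R.~Flatland, and J.~O'Rourke.
Unfolding genus-2 orthogonal polyhedra with linear refinement.
\emph{Graphs and Combinatorics}, 33(5):1357--1379, 2017. arXiv:1611.00106.

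\bibitem[DF18]{DF18}
M.~Damian and R.~Flatland.
Unfolding polycube trees with constant refinement.
arXiv:1811.01842, 2018.

\bibitem[DFO07]{DFO07}
M.~Damian, R.~Flatland, and J.~O'Rourke.
Epsilon-unfolding orthogonal polyhedra.
\emph{Graphs and Combinatorics}, 23(Suppl.):179--194, 2007. arXiv:cs/0602095.

\bibitem[HCY19]{HCY19}
K.-Y. Ho, Y.-J. Chang, and H.-C. Yen.
Unfolding some classes of orthogonal polyhedra of arbitrary genus.
\emph{Journal of Combinatorial Optimization}, 37, 2019. doi:10.1007/s10878-018-0299-1.

\bibitem[Kot68]{Kot68}
A.~Kotzig.
Moves without forbidden transitions in a graph.
\emph{Matematick\'y \v{c}asopis}, 18(1):76--80, 1968.

\bibitem[LPW14]{LPW14}
M.-H. Liou, S.-H. Poon, and Y.-J. Wei.
On edge-unfolding one-layer lattice polyhedra with cubic holes.
In \emph{Proc.\ 20th International Computing and Combinatorics Conference}, 2014.

\bibitem[PH92]{PH92}
R.~C. Penner and J.~L. Harer.
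\emph{Combinatorics of Train Tracks}.
Annals of Mathematics Studies 125, Princeton University Press, 1992.

\end{thebibliography}

\end{document}
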